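\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\der}{\partial}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calQ}{{\mathcal Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[$\hbar$-expansion of KP: a short proof]{
       $\hbar$-expansion of KP hierarchy:\\
       a short proof of the recursive construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takasaki and Takebe showed that a solution of the Riemann-Hilbert
problem for the dispersionless KP hierarchy extends, by an explicit
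recursion in powers of $\hbar$, to a solution of the $\hbar$-dependent
KP hierarchy. A short self-contained proof of this theorem is given.
The dressing operator is differentiated rather than factorised, so the
Campbell-Hausdorff series is not needed. The formula for the derivative
and a Poincar\'e lemma for Laurent series yield the recursion, the
uniqueness of the solution and its time evolution. The WKB form of the
wave function is also derived, from a single triangular equation.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The KP hierarchy with a Planck constant $\hbar$ \cite{tak-tak:95} has
the dispersionless KP hierarchy as its limit $\hbar\to0$. Solutions of
both hierarchies are described by a Riemann-Hilbert problem. Given a
canonical pair $(f,g)$, one requires that $f(M,L)$ and $g(M,L)$ have no
part of negative order, where $L$ is the Lax operator and $M$ is the
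operator of Orlov and Schulman \cite{orl-sch}. The main theorem of
Takasaki and Takebe \cite[Theorem 2.1]{tak-tak:09} says that a solution
of the dispersionless problem can always be continued to all orders in
$\hbar$. It also gives a recursion for the exponents of the dressing
operator $W=\exp(X/\hbar)(\hbar\der)^{\alpha/\hbar}$.

Their proof has three parts. First, $W$ is factorised at each order of
$\hbar$. This takes an inductive estimate of all terms of the
Campbell-Hausdorff series, and a second use of that series for the
factor $(\hbar\der)^{\alpha/\hbar}$. Next, a system of two first order
equations is derived and its compatibility is checked. Finally, the Lax
equations are obtained by quoting
\cite[Proposition 1.7.11]{tak-tak:95}. We know of no other proof. The
summary \cite{tak-tak:12} omits it, and the extension to the Toda
hierarchy \cite{tak-tak:toda} rests on the same factorisation. The formal
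solutions of Natanzon and Zabrodin \cite{nat-zab} are built from
Cauchy-like data and not from a pair $(f,g)$.

In this paper we observe that no factorisation is necessary. Adding
$\hbar^iX_i$ to $X$ is, modulo $\hbar^{i+1}$, a first variation, just
as a time derivative is. Every first variation of $\Ad W$ is given by
one formula (Lemma~\ref{lem:variation}), and the linearised
Riemann-Hilbert problem amounts to finding a primitive of one closed
$1$-form (Lemma~\ref{lem:primitive}). Applied to the variation by
$\hbar^iX_i$, these two lemmas give the recursion. Applied to the time
derivatives, they give the hierarchy. Thus neither the
Campbell-Hausdorff series nor the quoted proposition is used. The same
argument shows that $\alpha$ does not depend on the time variables and
that the solution is unique.

The ingredients have precedents. Lemma~\ref{lem:variation} is the
classical formula for the derivative of the exponential map. Its
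Poisson version is used in \cite[\S1.2 and \S1.6]{tak-tak:95} for the
flows and the symmetries of the dispersionless hierarchy. In
Lemma~\ref{lem:primitive}, the closedness of the form is the
compatibility condition of \cite[Lemma 2.2]{tak-tak:09} in invariant
language, and the uniqueness is essentially
\cite[Lemma 1.6.4]{tak-tak:95}. The recursion itself is of course that
of \cite{tak-tak:09}. Our contribution is to reduce the whole theorem
to these two lemmas, both of which are proved below.

The plan is the following. Section~\ref{sec:notation} fixes the
notation. Section~\ref{sec:recursion} states and proves the theorem.
Section~\ref{sec:wkb}, which is not needed for the theorem, shortens
the proof of the WKB form of the wave function.
Section~\ref{sec:conclusion} contains a few closing comments.

\section{$\hbar$-dependent KP hierarchy: notation}
\label{sec:notation}

Let $R$ be $\bbC[[x]]$, or the ring of holomorphic functions on a
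domain, or that of smooth functions on an interval. With
$t=(t_1,t_2,\dotsc)$, put
\[
    \calA=R((\xi^{-1}))[[t]],\qquad \calE=\calA[[\hbar]].
\]
(See Remark~\ref{rem:coefficients} for non-formal time variables.) The
subscripts ``$\geq0$'' and ``$<0$'' denote the parts with non-negative
and negative powers of $\xi$. We call a series \emph{polynomial} if it
has no negative powers of $\xi$.

We identify a microdifferential operator $\sum a_m(\hbar\der)^m$,
$\der=\der/\der x$, with its total symbol $\sum a_m\xi^m$. Then $\calE$
contains the operators of $\hbar$-order $0$ of \cite{tak-tak:09}, their
principal symbols are their values at $\hbar=0$, and differential
operators correspond to polynomial series. The operator product is
\begin{equation}
    A\circ B=\sum_{k=0}^\infty\frac{\hbar^k}{k!}\,
    \der_\xi^kA\;\der_x^kB.
\label{product}
\end{equation}
We set $D_AB=\hbar^{-1}[A,B]=\hbar^{-1}(A\circ B-B\circ A)$, so that
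\[
    D_AB=\{A,B\}+O(\hbar),\qquad
    \{A,B\}=\der_\xi A\,\der_xB-\der_xA\,\der_\xi B.
\]
The map $\{A,\cdot\,\}$ is denoted by $\ad A$.

The product \eqref{product} remains associative when $\log\xi$ is
adjoined. Let
\[
    \calN=\bbC[[t]]\log\xi\oplus\calA_{<0}.
\]
If $A\in\calN[[\hbar]]$, then $\der_\xi A$ and $\der_xA$ lie in
$\calE_{<0}$. Hence $D_A$ is a derivation of $(\calE,\circ)$ which
lowers the degree in $\xi$, and it maps $\calN[[\hbar]]$ into
$\calE_{<0}$. Consequently any power series in $D_A$ (or in $\ad A$)
converges coefficientwise, and $e^{D_A}$ is an automorphism of
$(\calE,\circ)$.

For $X\in\calE_{<0}$ and $\alpha\in\bbC[[t]][[\hbar]]$, the operator
$W=\exp(X/\hbar)(\hbar\der)^{\alpha/\hbar}$ acts on $\calE$ by the
automorphism
\begin{equation}
    \Ad W=e^{D_X}e^{D_{\alpha\log\xi}}.
\label{AdW}
\end{equation}
Modulo $\hbar^k$ it depends only on $X$ and $\alpha$ modulo $\hbar^k$.
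For $u\in\calE$ independent of $t$, put $u_t=e^{D_\zeta}u$, where
$\zeta=\sum_{n\geq1}t_n\xi^n$. This converges because $D_\zeta$ raises
the degree in $t$. Since the maps $D_{\xi^n}$ commute with each other,
\begin{equation}
    \der_{t_n}u_t=D_{\xi^n}u_t.
\label{free-flow}
\end{equation}
The \emph{Lax} and \emph{Orlov-Schulman operators} are
\[
    L=\Ad W(\xi_t)=\Ad W(\xi),\qquad
    M=\Ad W(x_t)=\Ad W\Bigl(x+\sum_{n\geq1}nt_n\xi^{n-1}\Bigr),
\]
and $u(\hbar,M,L)$ means $\Ad W(u_t)$. Clearly $L\in\xi+\calE_{<0}$ and
$[L,M]=\hbar$. Let $L^n$ be the operator power and
$B_n=(L^n)_{\geq0}$. We call $W$ a \emph{dressing operator of the
$\hbar$-dependent KP hierarchy} if $\alpha\in\bbC[[\hbar]]$ and, for all
$n\geq1$,
\begin{equation}
    \hbar\,\der_{t_n}L=[B_n,L],\qquad
    \hbar\,\der_{t_n}M=[B_n,M],\qquad
    \hbar\,(\der_{t_n}W)W^{-1}=-(L^n)_{<0}.
\label{kp}
\end{equation}

\section{Recursion for the dressing operator}
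\label{sec:recursion}

Fix $f,g\in\calE$, independent of $t$, with $[f,g]=\hbar$. The
\emph{Riemann-Hilbert problem} asks for $X=\sum_n\hbar^nX_n$ and
$\alpha=\sum_n\hbar^n\alpha_n$ such that
\begin{equation}
    P:=\Ad W(f_t)\quad\text{and}\quad Q:=\Ad W(g_t)
    \quad\text{are differential operators.}
\label{RH}
\end{equation}
The values of $P$ and $Q$ at $\hbar=0$ are
\[
    \calP_0=e^{\ad X_0}e^{\ad(\alpha_0\log\xi)}e^{\ad\zeta}
            (f|_{\hbar=0}),\qquad
    \calQ_0=e^{\ad X_0}e^{\ad(\alpha_0\log\xi)}e^{\ad\zeta}
            (g|_{\hbar=0}),
\]
and the dispersionless problem is the condition
\begin{equation}
    (\calP_0)_{<0}=(\calQ_0)_{<0}=0
\label{dRH}
\end{equation}
on $X_0$ and $\alpha_0$. For $i\geq1$, the pair $(X_i,\alpha_i)$ is
defined from the preceding ones in three steps.
\begin{itemize}
\item (Step 1) Let $P^{(i-1)}$ and $Q^{(i-1)}$ be the operators $P$ and
 $Q$ formed with $X^{(i-1)}=\sum_{n<i}\hbar^nX_n$ and
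 $\alpha^{(i-1)}=\sum_{n<i}\hbar^n\alpha_n$. Let $p_i,q_i\in\calA$ be
 their coefficients of $\hbar^i$.
\item (Step 2) Put
\begin{equation}
    Y_i=\int^\xi
    \bigl(p_i\,\der_\xi\calQ_0-q_i\,\der_\xi\calP_0\bigr)_{<0}\,d\xi,
\label{step2}
\end{equation}
 integrating term by term with no constant added. Let $\alpha_i$ be the
 coefficient of $\log\xi$ in $Y_i$.
\item (Step 3) Put
\begin{equation}
    X_i=\frac{\ad X_0}{e^{\ad X_0}-1}
    \Bigl(Y_i-e^{\ad X_0}(\alpha_i\log\xi)\Bigr),
\label{step3}
\end{equation}
 where $z/(e^z-1)$ stands for its Taylor series.
\end{itemize}
This is the procedure of \cite[\S2]{tak-tak:09}. There $Y_i$ is written
$\alpha_i\log\xi+\tilde{\mathcal X}_i$, the series in \eqref{step3} is
spelt out with Bernoulli numbers, and a last step turns the symbol
$X_i$ into an operator.

\begin{thm}[Takasaki and Takebe]
\label{thm:main}
 Let $X_0\in\calA_{<0}$ and $\alpha_0\in\bbC$ satisfy \eqref{dRH}. Then
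 the recursion is well defined, every $\alpha_i$ is a constant, and
 $(X,\alpha)$ solves the Riemann-Hilbert problem \eqref{RH}. The operator
 $W=\exp(X/\hbar)(\hbar\der)^{\alpha/\hbar}$ is a dressing operator of
 the $\hbar$-dependent KP hierarchy. Moreover, \eqref{RH} has no other
 solution with the same $X_0$ and $\alpha_0$.
\end{thm}

We begin with the two lemmas. In the first, $\delta$ is $\der_{t_n}$,
or the derivative in an additional formal parameter on which $X$ and
$\alpha$ may depend.

\begin{lem}
\label{lem:variation}
 For $U\in\calE$ we have
 $\delta\bigl(\Ad W(U)\bigr)=\Ad W(\delta U)+D_Y\Ad W(U)$, where
\begin{equation}
    Y=\frac{e^{D_X}-1}{D_X}\,\delta X+e^{D_X}(\delta\alpha\log\xi)
    \ \in\ \delta\alpha\log\xi+\calE_{<0}.
\label{Y}
\end{equation}
\end{lem}

\begin{proof}
 For $A,B\in\calN[[\hbar]]$ we have $[D_A,\delta]=-D_{\delta A}$ and,
 by the Jacobi identity, $[D_A,D_B]=D_{D_AB}$. The expansion
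\begin{equation}
    e^FGe^{-F}=G+[F,G]+\tfrac1{2!}[F,[F,G]]+\cdots
\label{conjugation}
\end{equation}
 therefore gives
\[
    e^{D_A}(\delta-D_B)e^{-D_A}=\delta-D_{B'},\qquad
    B'=\frac{e^{D_A}-1}{D_A}\,\delta A+e^{D_A}B.
\]
 For $(A,B)=(\alpha\log\xi,0)$ we get $B'=\delta\alpha\log\xi$, because
 symbols independent of $x$ commute. For
 $(A,B)=(X,\delta\alpha\log\xi)$ we get $B'=Y$. Hence
 $(\Ad W)\,\delta\,(\Ad W)^{-1}=\delta-D_Y$.
\end{proof}

\begin{lem}
\label{lem:primitive}
 Let $\calP,\calQ\in\calA_{\geq0}$ satisfy $\{\calP,\calQ\}=1$, and let
 $p,q\in\calA$ be such that $\{p,\calQ\}+\{\calP,q\}$ is polynomial.
 Then there is exactly one $Y\in\calN$ for which $p+\{Y,\calP\}$ and
 $q+\{Y,\calQ\}$ are polynomial, namely
 $Y=\int^\xi(p\,\der_\xi\calQ-q\,\der_\xi\calP)_{<0}\,d\xi$.
\end{lem}

\begin{proof}
 We use differential forms in $(\xi,x)$, for which
 $du\wedge dv=\{u,v\}\,d\xi\wedge dx$. Since $\{\calP,\calQ\}=1$, the
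 forms $d\calP$ and $d\calQ$ are a basis of the $1$-forms, both over
 $\calA$ and over $\calA_{\geq0}$. In this basis
 $dY=\{Y,\calQ\}\,d\calP-\{Y,\calP\}\,d\calQ$. Putting
 $\omega=p\,d\calQ-q\,d\calP$, we have
\[
    (p+\{Y,\calP\})\,d\calQ-(q+\{Y,\calQ\})\,d\calP=\omega-dY.
\]
 So the condition on $Y$ says that $\omega-dY$ has polynomial
 coefficients. As $dY$ contains only negative powers of $\xi$, this
 means $dY=\omega_{<0}$.

 The form $\omega_{<0}=a\,d\xi+b\,dx$ is closed, because
 $d\omega=(\{p,\calQ\}+\{\calP,q\})\,d\xi\wedge dx$ is polynomial. Its
 only possible primitive in $\calN$ is $Y=\int^\xi a\,d\xi$. Now
 $\der_xa=\der_\xi b$ has no term in $\xi^{-1}$, so the coefficient of
 $\log\xi$ in this $Y$ is independent of $x$, and $Y\in\calN$. Finally
 $\der_xY$ and $b$ lie in $\calA_{<0}$ and have the same
 $\xi$-derivative, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
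 \emph{The Riemann-Hilbert problem.}
 Let $i\geq1$, and suppose that $P^{(i-1)}$ and $Q^{(i-1)}$ are
 polynomial modulo $\hbar^i$. For $i=1$ this is \eqref{dRH}. We show
 that there is exactly one pair
 $(X_i,\alpha_i)\in\calA_{<0}\times\bbC[[t]]$ for which $P^{(i)}$ and
 $Q^{(i)}$ are polynomial modulo $\hbar^{i+1}$, and that Steps 2 and 3
 produce it.

 Given any pair $(X_i,\alpha_i)$, put
\begin{equation}
    Y_i=\frac{e^{\ad X_0}-1}{\ad X_0}\,X_i
        +e^{\ad X_0}(\alpha_i\log\xi).
\label{Yi}
\end{equation}
 This defines a bijection $\calA_{<0}\times\bbC[[t]]\to\calN$. Its
 inverse takes $\alpha_i$ to be the coefficient of $\log\xi$ and $X_i$
 to be \eqref{step3}. Apply Lemma~\ref{lem:variation} with
 $\delta=\der_\epsilon$ to the exponents $X^{(i-1)}+\epsilon X_i$ and
 $\alpha^{(i-1)}+\epsilon\alpha_i$. At $\epsilon=\hbar=0$ the series
 \eqref{Y} is $Y_i$, so the image of $f_t$ is
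\[
    P^{(i-1)}+\epsilon\bigl(\{Y_i,\calP_0\}+O(\hbar)\bigr)
    +O(\epsilon^2).
\]
 The same holds for $g_t$. Setting $\epsilon=\hbar^i$ and using
 $2i\geq i+1$, we obtain
\begin{equation}
 \begin{aligned}
    P^{(i)}&=P^{(i-1)}+\hbar^i\{Y_i,\calP_0\}+O(\hbar^{i+1}),\\
    Q^{(i)}&=Q^{(i-1)}+\hbar^i\{Y_i,\calQ_0\}+O(\hbar^{i+1}).
 \end{aligned}
\label{increment}
\end{equation}
 Thus the requirement is precisely that $p_i+\{Y_i,\calP_0\}$ and
 $q_i+\{Y_i,\calQ_0\}$ be polynomial.

 Being the image of $(f,g)$ under an automorphism, the pair
 $(P^{(i-1)},Q^{(i-1)})$ satisfies $\hbar^{-1}[P^{(i-1)},Q^{(i-1)}]=1$.
 The constant term in $\hbar$ of this relation is
 $\{\calP_0,\calQ_0\}=1$. The coefficient of $\hbar^i$ on the left is
 $\{p_i,\calQ_0\}+\{\calP_0,q_i\}$ plus products of derivatives of
 earlier coefficients of $P^{(i-1)}$ and $Q^{(i-1)}$, which are
 polynomial. Hence $\{p_i,\calQ_0\}+\{\calP_0,q_i\}$ is polynomial. By
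 Lemma~\ref{lem:primitive} exactly one $Y_i\in\calN$ meets the
 requirement, and it is \eqref{step2}. This completes the induction.
 Since $P$ and $Q$ agree with $P^{(i)}$ and $Q^{(i)}$ modulo
 $\hbar^{i+1}$, the recursion yields a solution of \eqref{RH}, and the
 only one with the given $X_0$ and $\alpha_0$.

 \smallskip
 \emph{The time evolution.}
 Now take $\delta=\der_{t_n}$ in Lemma~\ref{lem:variation}, and put
 $Z=Y+(L^n)_{<0}\in\calN[[\hbar]]$. By \eqref{free-flow}, every
 operator of the form $U=\Ad W(u_t)$ satisfies
\begin{equation}
    \der_{t_n}U=D_{L^n}U+D_YU=D_{B_n}U+D_ZU.
\label{flow}
\end{equation}
 Taking $U=P$ and $U=Q$, we see that $D_ZP$ and $D_ZQ$ are polynomial.
 If $Z=\hbar^kZ_k+O(\hbar^{k+1})$ with $Z_k\in\calN$, then
 $\{Z_k,\calP_0\}$ and $\{Z_k,\calQ_0\}$ are polynomial, and
 Lemma~\ref{lem:primitive} with $p=q=0$ gives $Z_k=0$. Therefore $Z=0$.

 The coefficient of $\log\xi$ in $Z$ is $\der_{t_n}\alpha$, so $\alpha$
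 is constant. Equation \eqref{flow} for $U=L$ and $U=M$ gives the first
 two equations in \eqref{kp}. The third is $Z=0$ itself, since
 \eqref{conjugation} with $F=X/\hbar$ and $G=\der_{t_n}$ shows that
 $\hbar(\der_{t_n}W)W^{-1}=Y$.
\end{proof}

\begin{rem}
\label{rem:coefficients}
 The time variables were taken to be formal only to ensure that $f_t$
 and $g_t$ exist. The proof never integrates in $x$ or $t$ and never
 divides by a function. It therefore applies unchanged to
 $\calA=\calO((\xi^{-1}))$, where $\calO$ is the ring of holomorphic or
 smooth functions of $(x,t_1,\dots,t_N)$ on a domain, whenever $f_t$ and
 $g_t$ are defined there. One replaces $\bbC[[t]]$ by the kernel of
 $\der_x$ in $\calO$.
\end{rem}

\section{WKB form of the wave function}
\label{sec:wkb}

An operator acts on $e^{xz/\hbar}$ as multiplication by its total
symbol at $\xi=z$. The WKB form of the wave function
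$\Psi=We^{(xz+\zeta(t,z))/\hbar}$ is therefore a statement about the
symbol of $\exp(X/\hbar)$. The next proposition combines Propositions
3.1 and 3.2 of \cite{tak-tak:09}. As in that paper, which follows Aoki
\cite{aok:86}, we differentiate $\exp(sX/\hbar)$ in $s$. The doubled
variables and the auxiliary recursions used there can be dispensed
with.

\begin{prop}
 For $X\in\calE_{<0}$, the total symbol of $\exp(X/\hbar)$ is
 $e^{S/\hbar}$ with $S=\sum_n\hbar^nS_n\in\calE_{<0}$. The map
 $X\mapsto S$ is a bijection of $\calE_{<0}$, and each of the lists
 $(X_0,\dots,X_n)$ and $(S_0,\dots,S_n)$ determines the other.
\end{prop}

\begin{proof}
 Write $X=\sum_{k\geq1}\chi_k\xi^{-k}$. The symbol $E(s)$ of
 $\exp(sX/\hbar)$ has the form $1+O(\xi^{-1})$, so
 $S(s)=\hbar\log E(s)=\sum_{k\geq1}\sigma_k(s)\xi^{-k}$ is well defined.
 Each $\sigma_k$ is a polynomial in $s$ vanishing at $s=0$, which a
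 priori may contain negative powers of $\hbar$. Divide
 $\hbar\der_sE=X\circ E$ by $E$, and use \eqref{product} and
 $E^{-1}(\hbar\der_x)^mE=(\hbar\der_x+\der_xS)^m1$. This gives
\begin{equation}
    \der_sS=X+\sum_{m=1}^\infty\frac{\der_\xi^mX}{m!}\,
    (\hbar\der_x+\der_xS)^m1.
\label{eq:S}
\end{equation}
 In the $m$-th term the first factor has degree at most $-m-1$ in $\xi$
 and the second at most $-1$. Hence $\der_s\sigma_k-\chi_k$ is a
 polynomial in $\hbar$, the $\chi_j$ and the $x$-derivatives of the
 $\sigma_j$, with $j<k$. Integrating in $s$ for $k=1,2,\dotsc$ in turn,
 we find
\[
    \sigma_k(1)=\chi_k+F_k,
\]
 where $F_k$ is a universal polynomial in $\hbar$ and the
 $\der_x^l\chi_j$ with $j<k$, $l\geq0$. This triangular substitution has
 an inverse of the same form. Neither of the two involves $\hbar^{-1}$,
 so both respect congruences modulo $\hbar^{n+1}$.
\end{proof}

For example, if $X=x\xi^{-1}$, then \eqref{eq:S} is solved by
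$S(s)=x\sigma$ with $\der_s\sigma=(\xi+\sigma)^{-1}$. Thus
\[
    S=x\bigl(\sqrt{\xi^2+2}-\xi\bigr)
     =x\bigl(\xi^{-1}-\tfrac12\xi^{-3}+\tfrac12\xi^{-5}
             -\tfrac58\xi^{-7}+\cdots\bigr),
\]
in agreement with the terms computed in \cite[\S3]{tak-tak:09}.

\section{Concluding remarks}
\label{sec:conclusion}

The proof separates the roles of the last two steps of the recursion.
Step 2 finds the primitive of a closed form, and $\alpha_i$ is the
residue of that form. Step 3 only inverts the differential of the
exponential map. It would disappear if one updated $W$ by multiplying it
on the left by $\exp(\hbar^{i-1}Y_i)$, which has the same effect
\eqref{increment}.

The $\hbar$-expansion of the tau function is deduced from the WKB form
in \cite[\S4]{tak-tak:09}, and we have nothing to add to that argument.
As in \cite{tak-tak:09}, all series in $\hbar$ are formal. The Toda case
\cite{tak-tak:toda}, which involves two dressing operators, has not been
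treated here.

\begin{thebibliography}{9}

\bibitem{aok:86}
T.~Aoki,
\emph{Calcul exponentiel des op\'erateurs microdiff\'erentiels d'ordre
infini.~II},
Ann. Inst. Fourier \textbf{36} (1986), 143--165.

\bibitem{nat-zab}
S.~M.~Natanzon and A.~V.~Zabrodin,
\emph{Formal solution to the KP hierarchy},
arXiv:1509.04472.

\bibitem{orl-sch}
A.~Yu.~Orlov and E.~I.~Schulman,
\emph{Additional symmetries for integrable equations and conformal
algebra representation},
Lett. Math. Phys. \textbf{12} (1986), 171--179.

\bibitem{tak-tak:95}
K.~Takasaki and T.~Takebe,
\emph{Integrable hierarchies and dispersionless limit},
Rev. Math. Phys. \textbf{7} (1995), 743--808; arXiv:hep-th/9405096.

\bibitem{tak-tak:09}
K.~Takasaki and T.~Takebe,
\emph{$\hbar$-expansion of KP hierarchy: recursive construction of
solutions},
arXiv:0912.4867.

\bibitem{tak-tak:12}
K.~Takasaki and T.~Takebe,
\emph{An $\hbar$-dependent formulation of the Kadomtsev-Petviashvili
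hierarchy},
Teoret. Mat. Fiz. \textbf{171} (2012), 303--311; arXiv:1105.0794.

\bibitem{tak-tak:toda}
K.~Takasaki and T.~Takebe,
\emph{An $\hbar$-expansion of the Toda hierarchy: a recursive
construction of solutions},
arXiv:1112.0601.

\end{thebibliography}

\end{document}
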